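\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mH}{\mathbf{m}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title[The Cohomogeneity One Penrose Inequality]{A Direct Proof of the Spacetime Penrose Inequality for Cohomogeneity One Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Khuri and Kunduri that the spacetime Penrose inequality, with its rigidity statement, holds for $\mathrm{SU}(n+1)$-invariant initial data. The constraint equations show directly that the spacetime Hawking mass of the orbits is monotone, so no Jang equation has to be solved. In the case of equality the embedding into the Schwarzschild spacetime is written down explicitly. The same computation covers asymptotically hyperbolic data. With one change in the mass, it also covers asymptotically flat data invariant under any cohomogeneity one action, without the assumption of time symmetry.
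\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Penrose's argument from cosmic censorship \cite{Penrose} predicts that the area of a black hole gives a lower bound for the total mass of spacetime. To formulate this for initial data, let $(M^{N+1},g)$, $N\geq2$, be a smooth, connected, complete Riemannian manifold with boundary, and let $k$ be a smooth symmetric 2-tensor. The energy and momentum densities are defined by
\begin{equation}\label{constraints}
16\pi\mu=R+(\Tr_gk)^2-|k|^2+\epsilon N(N+1),\qquad 8\pi J=\operatorname{div}_gk-d\Tr_gk,
\end{equation}
where $\epsilon=0$, or $\epsilon=1$ if the cosmological constant is negative. The \emph{dominant energy condition} is $\mu\geq|J|$.

Let $\sigma$ be the unit round metric on $S^N$, with volume $\omega_N$. On $\mathbb{R}^{N+1}$, with $r=|x|$, consider the Euclidean or hyperbolic metric
\[
b=U^{-2}dr^2+r^2\sigma,\qquad U=\sqrt{1+\epsilon r^2}.
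\]
Suppose that a chart identifies the complement of a compact subset of $M$ with the exterior of a ball, and put $h=g-b$. The data are \emph{asymptotically flat} if $\epsilon=0$ and
\begin{equation}\label{AF}
h=O_2(r^{-\tau}),\qquad k=O_1(r^{-\tau-1}),\qquad \mu,J=O(r^{-2\tau-2}),\qquad \tau>\tfrac{N-1}{2}.
\end{equation}
The total energy and linear momentum are then
\begin{align}
E&=\frac{1}{2N\omega_N}\lim_{r\to\infty}\int_{S_r}\big[U(\operatorname{div}_bh-d\Tr_bh)+(\Tr_bh)\,dU-h(\nabla U,\cdot)\big](\nu_b)\,dV_b,\label{energy}\\
P_i&=\frac{1}{N\omega_N}\lim_{r\to\infty}\int_{S_r}\big(k-(\Tr_gk)g\big)(\partial_i,\nu_b)\,dV_b,\notag
\end{align}
where $\nu_b=U\partial_r$, and the mass is $m=\sqrt{E^2-|P|^2}$. The numbers $E$ and $|P|$ do not depend on the chart \cite{Bartnik,Chrusciel}.

A hypersurface $\Sigma$ with outward mean curvature $H$ has null expansions $\theta_\pm=H\pm\Tr_\Sigma k$. It is an \emph{apparent horizon} if $\theta_+\equiv0$ or $\theta_-\equiv0$, and it is \emph{outermost} if no other apparent horizon of either kind encloses it. The data are \emph{$\G$-invariant}, or of \emph{cohomogeneity one}, if a compact connected Lie group $\G$ acts on $M$, preserving $g$ and $k$, with principal orbits of codimension one.

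For $k=0$ the Penrose inequality is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray}, with higher dimensional versions by Bray--Lee \cite{BrayLee} and Bi--Zhu \cite{BiZhu}. For $k\neq0$ it is classical in spherical symmetry \cite{MO,Hayward}. Bray--Dolmen--Khuri--Schmidt \cite{BDKS} recently reduced a large class of data to the Riemannian inequality, assuming that a comparison metric can be completed at the horizon. A general asymptotically flat proof has been announced in \cite{OAI1,OAI2}. None of these results is used here. Our purpose is to give a short proof of the following theorem of Khuri and Kunduri \cite[Theorem 1.1]{KK}.

\begin{theorem}\label{thm1}
Let $(M^{2(n+1)},g,k)$, $n\geq1$, be asymptotically flat $\mathrm{SU}(n+1)$-invariant initial data satisfying the dominant energy condition, whose boundary is an outermost apparent horizon of area $\mathcal{A}$. Then, with $N=2n+1$,
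\begin{equation}\label{PI}
m\geq\frac12\left(\frac{\mathcal{A}}{\omega_N}\right)^{\frac{N-1}{N}}.
\end{equation}
Equality holds if and only if $(g,k)$ is induced by an embedding of $M$ into a Schwarzschild spacetime.
\end{theorem}

Schwarzschild spacetimes are understood to have positive mass and to be maximally extended. The additional decay of $\Tr_gk$ assumed in \cite{KK} is not needed.

The proof in \cite{KK} couples the generalized Jang equation of \cite{BK} to inverse mean curvature flow. This requires an existence and decay theory for a degenerate ODE under three types of boundary condition, the generalized Schoen--Yau identity, and an analysis of its boundary terms. We replace all of this by one identity, \eqref{dm} below, for the spacetime Hawking mass of the orbits in the original data.

The idea is the one used in spherical symmetry by Hayward \cite{Hayward}; see also \cite[Theorem 7.46]{Lee}, \cite{KMM}, and the related formula without symmetry of Malec--Mars--Simon \cite{MMS}. The closest precedent is due to Dafermos--Holzegel \cite{DH}, who used the monotonicity of this mass in $\mathrm{SU}(2)$-invariant vacuum spacetimes. The one ingredient that we share with \cite{KK} is a bound for the scalar curvature of the orbits, which for $n=1$ is already in \cite{DH}. We reprove it in a few lines.

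The data are \emph{asymptotically hyperbolic} if $\epsilon=1$ and
\begin{equation}\label{AH}
h=O_2(r^{-\tau}),\qquad k=O_1(r^{-\tau}),\qquad \mu,J=O(r^{-2\tau}),\qquad \tau>\tfrac{N+1}{2},
\end{equation}
where now the $b$-covariant derivatives decay at the same rate as the tensors. The energy is again \eqref{energy}, and $P_i$ is obtained from \eqref{energy} by replacing $U$ with $x^i$. A change of chart acts on $(E,P)$ by an orthochronous Lorentz transformation \cite{CH,CN}.

\begin{theorem}\label{thm2}
Let the data be as in Theorem \ref{thm1}, but asymptotically hyperbolic. Then $E>|P|$ and
\[
E\geq m=\sqrt{E^2-|P|^2}\geq\frac12\left(\frac{\mathcal{A}}{\omega_N}\right)^{\frac{N-1}{N}}+\frac12\left(\frac{\mathcal{A}}{\omega_N}\right)^{\frac{N+1}{N}}.
\]
The last inequality is an equality if and only if $(g,k)$ is induced by an embedding of $M$ into a Schwarzschild-AdS spacetime.
\end{theorem}

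This is \cite[Theorem 1.2]{KK}. There the energy is computed in a chart in which the group acts by rotations, and in such a chart $E=m$. The remaining cohomogeneity one actions are treated in \cite[Theorem 1.3]{KK} for $k=0$, using Bray's conformal flow and the positive mass theorem. Our method needs neither tool, and allows any invariant $k$.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} holds for asymptotically flat initial data of any dimension $N+1\geq3$ and any cohomogeneity one group $\G$. When $k=0$, equality holds precisely for the canonical slice of a Schwarzschild exterior.
\end{theorem}

Section \ref{sec2} describes the orbits, Section \ref{sec3} treats the Hawking mass, and Section \ref{sec4} completes the proof of Theorem \ref{thm1}. We carry the parameter $\epsilon$ through Sections \ref{sec3} and \ref{sec4}, and a reader interested only in Theorem \ref{thm1} may set $\epsilon=0$ and $U=1$. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec5} and \ref{sec6}.

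\section{Cohomogeneity One Initial Data Sets}\label{sec2}

The orbit space $M/\G$ is a connected noncompact 1-manifold with boundary, hence a half line. The normal exponential map of $\partial M$ therefore gives
\[
M=[0,\infty)\times\partial M,\qquad g=ds^2+g_s,
\]
and the level sets $\Sigma_s$ are the orbits. Every invariant scalar is a function of $s$, and a prime denotes $d/ds$. Define the area radius $\rho(s)$ by $|\Sigma_s|=\omega_N\rho^N$, so that $H=N\rho'/\rho$.

The chart at infinity is not assumed to respect the symmetry, so we first arrange that it does. The argument combines the asymptotic rigidity of charts \cite{Bartnik,Chrusciel} with Bochner's averaging trick.

\begin{prop}\label{chart}
Asymptotically flat $\G$-invariant data admit a chart satisfying \eqref{AF} in which $\G$ acts by orthogonal transformations. In this chart the distant orbits are the coordinate spheres and $P=0$.
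\end{prop}

\begin{proof}
Let $F_\gamma$ be the action of $\gamma\in\G$ in the given chart. All estimates below are uniform in $\gamma$. Since $s$ is invariant and comparable to $r$ at infinity, $|F_\gamma(x)|$ is comparable to $|x|$. Since $F=F_\gamma$ preserves $g$, we have $dF^{T}dF=\mathrm{Id}+O(r^{-\tau})$ and
\begin{equation}\label{hess}
\partial_i\partial_jF^l=\Gamma_{ij}^p\,\partial_pF^l-(\Gamma^l_{pq}\circ F)\,\partial_iF^p\partial_jF^q=O_1(r^{-1-\tau}).
\end{equation}
A function with gradient $O(r^{-1-\alpha})$, $\alpha>0$, is a constant plus $O(r^{-\alpha})$, as one sees by integrating along rays and great circles. For $N\geq3$ we have $\tau>1$. Applying this fact twice gives a unique Euclidean motion $I_\gamma$ with
\[
F_\gamma=I_\gamma+O_3(r^{1-\tau}).
\]
(For $N=2$, decrease $\tau$ below $1$; the same then holds with a unique orthogonal map $I_\gamma$.) The map $\gamma\mapsto I_\gamma$ is a homomorphism by uniqueness, and it is continuous because the estimates are uniform. Averaging with respect to Haar measure, we obtain
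\[
\Phi(x):=\int_{\G}I_\gamma^{-1}F_\gamma(x)\,d\gamma=x+O_3(r^{1-\tau}),\qquad \Phi\circ F_\gamma=I_\gamma\circ\Phi.
\]
Thus $\Phi$ is a chart near infinity which satisfies \eqref{AF}, and in which $\G$ acts by Euclidean motions. A compact group of motions has a fixed point, which we take as the origin. Each distant orbit is now a closed hypersurface contained in a coordinate sphere, so it is that sphere. Finally, $P$ is fixed by a group acting transitively on $S^N$, so $P=0$.
\end{proof}

In particular the orbits are spheres. Transitive actions on spheres and their invariant metrics are classified \cite[7.13]{Besse}, \cite{Ziller}, and for $\mathrm{SU}(n+1)$ acting on $S^{2n+1}$ the action is the standard one. If $n>1$, an invariant metric is obtained from $\sigma$ by multiplying lengths by a constant $a$ along the Hopf circles and by a constant $c$ orthogonally to them. Its scalar curvature is
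\begin{equation}\label{berger}
R_\Sigma=\frac{2n(2n+2)}{c^2}-\frac{2na^2}{c^4}.
\end{equation}
If $n=1$, lengths are multiplied by constants $a_1\leq a_2\leq a_3$ along an invariant orthonormal frame, and
\begin{equation}\label{triaxial}
R_\Sigma=\frac{2}{(a_1a_2a_3)^2}\Big(2\sum_{i<j}a_i^2a_j^2-\sum_ia_i^4\Big).
\end{equation}
These standard formulas may be found in \cite{Ziller,Milnor}.

\begin{prop}\label{curv}
The orbits of $\mathrm{SU}(n+1)$-invariant data satisfy $R_\Sigma\leq N(N-1)\rho^{-2}$, with equality only if the orbit is round.
\end{prop}

\begin{proof}
In \eqref{berger} we have $\rho^{2n+1}=ac^{2n}$. With $u=\rho^2/c^2$, the AM--GM inequality gives
\[
\rho^2R_\Sigma=2n\big((2n+2)u-u^{2n+2}\big)\leq2n(2n+1),
\]
with equality only if $u=1$, that is $a=c$. For $n=1$ put $a=a_1$ and $c^2=a_2a_3$. Then $\rho^3=ac^2$, and \eqref{triaxial} reads
\[
R_\Sigma=\frac{8}{c^2}-\frac{2a^2}{c^4}-\frac{2(a_3-a_2)^2\big((a_2+a_3)^2-2a^2\big)}{a^2c^4}.
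\]
This is at most the expression \eqref{berger}, with equality only if $a_2=a_3$.
\end{proof}

\section{The Spacetime Hawking Mass}\label{sec3}

In this section $\G$ is arbitrary. Let $\nu=\partial_s$, and let $A=\frac12g_s'$ be the second fundamental form of $\Sigma_s$, with trace-free part $\mathring{A}$. Decompose $k$ into
\[
\lambda=k(\nu,\nu),\qquad \beta=k(\nu,\cdot)|_{\Sigma_s},\qquad K=k|_{\Sigma_s},
\]
and set $T=\Tr K$ and $z=\rho T/N$. Then $\theta_\pm=H\pm T=N(\rho'\pm z)/\rho$, and the spacetime Hawking mass of $\Sigma_s$ is
\begin{equation}\label{mass}
\mH(s)=\frac{\rho^{N-1}}{2}\Big(1+\epsilon\rho^2-\frac{\rho^2}{N^2}\theta_+\theta_-\Big)=\frac{\rho^{N-1}}{2}\big(1+\epsilon\rho^2-\rho'^2+z^2\big).
\end{equation}

The function $\operatorname{div}_\Sigma\beta$ is constant on each orbit and integrates to zero, so it vanishes. Together with $R=R_\Sigma-2H'-H^2-|A|^2$, this turns \eqref{constraints} into
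\begin{align}
16\pi\mu&=R_\Sigma-2H'-H^2-|A|^2+2\lambda T+T^2-|K|^2-2|\beta|^2+\epsilon N(N+1),\label{ham}\\
8\pi J(\nu)&=\lambda H-\langle A,K\rangle-T'.\label{mom}
\end{align}

\begin{prop}\label{limit}
In a chart satisfying \eqref{AF} or \eqref{AH} in which $\G$ acts orthogonally, $\mH(s)\to E$ as $s\to\infty$. If the boundary is an outermost apparent horizon, then $H>|T|$ for all $s>0$.
\end{prop}

\begin{proof}
The quantities $\alpha=h(\nu_b,\nu_b)$ and $\eta=\Tr_bh-\alpha$ depend only on $r$. Formula \eqref{mom}, applied to the invariant pair $(b,h)$ in place of $(g,k)$, gives
\[
(\operatorname{div}_bh-d\Tr_bh)(\nu_b)=\frac{U}{r}\big(N\alpha-\partial_r(r\eta)\big).
\]
The other terms in the integrand of \eqref{energy} sum to $\epsilon r\eta$. Hence $E=\lim_{r\to\infty}E(r)$, where
\[
E(r)=\frac{r^{N-1}}{2}\left[U^2\Big(\alpha-\frac{\partial_r(r\eta)}{N}\Big)+\frac{\epsilon r^2\eta}{N}\right].
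\]
Expanding the area element and the inverse metric gives $\rho=r(1+\frac{\eta}{2N})+O(r^{1-2\tau})$, which may be differentiated once in $r$, and $|\nabla r|_g^2=U^2(1-\alpha+O(r^{-2\tau}))$. Therefore
\[
\rho'^2=U^2\Big(1-\alpha+\frac{\partial_r(r\eta)}{N}+O(r^{-2\tau})\Big),\qquad z=O(Ur^{-\tau}).
\]
Substitution in \eqref{mass} yields $\mH=E(r)+O(U^2r^{N-1-2\tau})$, and the error tends to zero.

The same expansions give $\rho'\pm z=U(1+o(1))$, so $\theta_\pm>0$ for large $s$. If either expansion vanished at some $s>0$, then $\Sigma_s$ would be an apparent horizon enclosing the boundary. Hence both are positive for all $s>0$.
\end{proof}

\begin{prop}\label{mono}
Wherever $H>0$,
\begin{equation}\label{dm}
\mH'=\frac{\rho^{N+1}H}{2N^2}\left[\Big(\frac{N(N-1)}{\rho^2}-R_\Sigma\Big)+\frac{\theta_+\theta_-}{H^2}|\mathring{A}|^2+D\right],
\end{equation}
where
\[
D=16\pi\Big(\mu-\frac{T}{H}J(\nu)\Big)+\Big|K-\frac{T}{H}A\Big|^2+2|\beta|^2.
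\]
\end{prop}

\begin{proof}
Insert $H'$ and $T'$ from \eqref{ham} and \eqref{mom} into $(\theta_+\theta_-)'=2HH'-2TT'$. The terms containing $\lambda$ cancel, and completing the square in $K$ gives
\begin{equation}\label{dQ}
\frac{(\theta_+\theta_-)'}{H}=R_\Sigma+\epsilon N(N+1)-\theta_+\theta_-\Big(1+\frac{|A|^2}{H^2}\Big)-D.
\end{equation}
Now differentiate the first expression in \eqref{mass}, using $\rho'=\rho H/N$ and $|A|^2=H^2/N+|\mathring{A}|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: The Asymptotically Flat Case}\label{sec4}

\subsection{The inequality}
For $s>0$ we have $H>|T|$ by Proposition \ref{limit}. The three terms in the bracket of \eqref{dm} are then nonnegative: the first by Proposition \ref{curv}, the second because $\theta_\pm>0$, and the third by the dominant energy condition. Since $\theta_+\theta_-=0$ on the boundary, in the chart of Proposition \ref{chart} we obtain
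\begin{equation}\label{chain}
m=E=\lim_{s\to\infty}\mH(s)\geq\mH(0)=\frac12\big(\rho(0)^{N-1}+\epsilon\rho(0)^{N+1}\big).
\end{equation}
This is \eqref{PI}.

\subsection{Equality implies an embedding}\label{rigid}
If equality holds, then $\mH\equiv m>0$ and each term in \eqref{dm} vanishes for $s>0$. Thus the orbits are round, $\mathring{A}=0$, $\beta=0$ and $K=(T/N)g_s$. Since $|T|<H$, also $\mu=|J|=0$. Consequently
\[
g=ds^2+\rho^2\sigma,\qquad k=\lambda\,ds^2+\rho z\,\sigma.
\]
Put $f(r)=1+\epsilon r^2-2mr^{1-N}$. The equation $\mH=m$, the constraint \eqref{mom}, and the derivative of the first of these give
\begin{equation}\label{ode}
\rho'^2-z^2=f(\rho),\qquad z'=\lambda\rho',\qquad \rho''=\lambda z+\tfrac12f_r(\rho).
\end{equation}
Note that $r_0=\rho(0)$ is the only positive zero of $f$, and that it is simple.

For $s>0$, map $M$ into the Schwarzschild(-AdS) exterior, with metric $-f\,dt^2+f^{-1}dr^2+r^2\sigma$, by
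\[
r=\rho(s),\qquad t'=z/f(\rho),
\]
and by the identity on $S^N$. By \eqref{ode} the induced metric is $g$, and the future unit normal is $\mathbf{n}=(\rho'/f)\partial_t+z\partial_r$. The second fundamental form therefore has the form $\tilde\lambda\,ds^2+\rho z\,\sigma$. It satisfies the vacuum momentum constraint $z'=\tilde\lambda\rho'$, and $\rho'>0$, so $\tilde\lambda=\lambda$. Hence it equals $k$.

To include the boundary, use the Kruskal coordinates $X_\pm=e^{\kappa(r_*\pm t)}$, where $dr_*=dr/f$ and $\kappa=\frac12f_r(r_0)$. In these coordinates the spacetime metric extends smoothly across the horizon $\{X_+X_-=0\}$. Let $p_\pm=\rho'\pm z$. By \eqref{ode} we have $p_+p_-=f$ and $p_\pm'=\pm\lambda p_\pm+\frac12f_r$, while $(\log X_\pm)'=\kappa/p_\mp$. It follows that
\[
\Big(\log\frac{X_\pm}{p_\mp}\Big)'=\pm\lambda+p_\pm\,\frac{\kappa-\frac12f_r(\rho)}{f(\rho)}.
\]
The right side is smooth up to $s=0$, because the numerator vanishes at the simple zero $r_0$ of $f$. Hence the functions $X_\pm(s)$ are smooth on $[0,\infty)$. By continuity the extended map induces $(g,k)$ on all of $M$. It is an embedding because $\rho$ is strictly increasing and proper.

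\subsection{An embedding implies equality}\label{converse}
Suppose that $(g,k)$ is induced by an embedding into the Schwarzschild(-AdS) spacetime $\mathbf{g}=\mathbf{g}_2+r^2\sigma$ of mass $\bar m>0$, and define $f$ and $r_0$ as above using $\bar m$. We do not assume that the embedding is equivariant.

The Gauss, Codazzi and Einstein equations express the curvature of $\mathbf{g}$ along $M$ in terms of $(g,k)$. It is therefore a $\G$-invariant tensor on $TM\oplus\mathbb{R}\mathbf{n}$. The eigenvalues of the curvature operator on radial, mixed and spherical bivectors are
\[
-\epsilon+N(N-1)\bar mr^{-N-1},\qquad -\epsilon-(N-1)\bar mr^{-N-1},\qquad -\epsilon+2\bar mr^{-N-1}.
\]
The largest eigenvalue determines $r$, and the radial plane is the only timelike plane in its eigenspace. So the pullbacks of $r$ and $\mathbf{g}_2$ to $M$ are $\G$-invariant.

Fix $s>0$. The constant value of $r$ on $\Sigma_s$ is not $r_0$. Otherwise an open piece of $\Sigma_s$ would lie in one of the totally geodesic null hypersurfaces $\{X_\pm=0\}$, forcing $\theta_+\theta_-=0$, contrary to Proposition \ref{limit}. Thus $\mathbf{g}_2$ restricts to $-f\,dt^2$ on $\Sigma_s$, with $f\neq0$. This invariant tensor vanishes at a maximum of $t$, and hence on all of $\Sigma_s$. So $\Sigma_s$ is a symmetry sphere of the spacetime. For such a sphere $\rho=r$ and $\theta_+\theta_-=N^2f/r^2$, that is, $\mH(s)=\bar m$. Hence $\mH$ is constant, and equality holds in \eqref{chain}. \qed

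\section{Proof of Theorem \ref{thm2}: The Asymptotically Hyperbolic Case}\label{sec5}

Sections \ref{sec3} and \ref{sec4} were written for both values of $\epsilon$, so only the analogue of Proposition \ref{chart} is missing. As in \cite{CH,CN}, the point is that a change of chart is asymptotic to a hyperbolic isometry.

\begin{prop}\label{chart2}
Asymptotically hyperbolic $\G$-invariant data with $N\geq3$ admit a chart satisfying \eqref{AH} in which $\G$ acts orthogonally.
\end{prop}

\begin{proof}
Here $\tau>2$. Let $F=F_\gamma$ be the action of $\gamma$ in the given chart; all estimates are again uniform in $\gamma$. The function $s-\log r$ is bounded at infinity, so $r\circ F$ is comparable to $r$. As in \eqref{hess}, it follows that $F^*b-b=O(r^{-\tau})$ and $\nabla dF=O_1(r^{-\tau})$.

Let $I^x$ be the hyperbolic isometry which sends $x$ to $F(x)$, and whose differential at $x$ is the orthogonal factor in the polar decomposition of $dF_x$. Differentiating these two conditions along a unit vector $v$ shows that the Killing field $\xi=(I^x)^{-1}\partial_vI^x$ satisfies $|\xi|+|\nabla\xi|=O(r^{-\tau})$ at $x$. Killing fields are Jacobi fields along geodesics, so at a point $y$ this bound is multiplied by at most $Ce^{\operatorname{dist}(x,y)}$.

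Let $\delta_y$ be the left-invariant distance on the isometry group defined by the norm of $(\xi,\nabla\xi)$ at $y$. Along the outward ray from $x$, the isometries trace a curve of $\delta_x$-length $O(r^{-\tau})$, and so they converge. The sphere $S_r$ has intrinsic diameter $\pi r$, so $\{I^x:x\in S_r\}$ has $\delta_0$-diameter $O(r^{2-\tau})$, which tends to zero. The limit $I_\gamma$ is thus the same for all rays, and $\delta_x(I^x,I_\gamma)=O(r^{-\tau})$. Together with the bound on $\nabla dF$, this gives
\[
I_\gamma^{-1}F_\gamma(x)=\exp_x\zeta_\gamma(x),\qquad \zeta_\gamma=O_3(r^{-\tau}).
\]

As before, $\gamma\mapsto I_\gamma$ is a continuous homomorphism. Regard hyperbolic space as the unit hyperboloid in Minkowski space, and let $\Phi(x)$ be the Haar average of the points $I_\gamma^{-1}F_\gamma(x)$, rescaled to lie on the hyperboloid. This averaging commutes with isometries. Hence $\Phi\circ F_\gamma=I_\gamma\circ\Phi$, and $\Phi=\exp\zeta$ with $\zeta=O_3(r^{-\tau})$. Thus $\Phi$ is a chart near infinity satisfying \eqref{AH}. Averaging an orbit of the $I_\gamma$ in the same way gives a fixed point, which we move to the origin.
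\end{proof}

In this chart $P$ is fixed by $\G$, so it vanishes. Section \ref{sec4} with $\epsilon=1$ then gives the lower bound for $m=E$, together with the characterization of equality. In any other chart $(E,P)$ is an orthochronous Lorentz transform of $(m,0)$, so $E>|P|$ and $E\geq m$. \qed

\section{Proof of Theorem \ref{thm3}: General Cohomogeneity One Actions}\label{sec6}

By Proposition \ref{chart} and the classification of transitive actions on spheres, either all invariant metrics on the orbits are round, or $\G$ contains a subgroup acting transitively as $\mathrm{SU}(n+1)$, $\mathrm{Sp}(n+1)$ with $n\geq1$, or $\mathrm{Spin}(9)$. Section \ref{sec4} applies whenever the conclusion of Proposition \ref{curv} holds. We may therefore assume that $\G$ is $\mathrm{Sp}(n+1)$ or $\mathrm{Spin}(9)$.

For these groups the stabilizer of $x\in S^N$ fixes only the quaternionic, respectively real, multiples of $x$. Every equivariant map of $S^N$ to itself is thus multiplication by a unit scalar, and preserves $\sigma$. So $\sigma$ is well defined on each orbit, whether it is transported by the normal flow or by radial projection in the chart.

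An invariant metric multiplies lengths by constants $a_1,\dots,a_p$ along the Hopf fibers, and by a constant $c$ in the $\ell=N-p$ horizontal directions. Here $p=3$ for $\mathrm{Sp}(n+1)$, while $p=7$ and the $a_i$ are equal for $\mathrm{Spin}(9)$. The scalar curvature is \cite{Ziller}
\begin{equation}\label{hopf}
R_\Sigma=R_F+\frac{\ell(\ell-1)}{c^2}+\ell\sum_{i=1}^p\Big(\frac{3}{c^2}-\frac{a_i^2}{c^4}\Big),
\end{equation}
where the scalar curvature $R_F$ of the fiber is \eqref{triaxial} if $p=3$, and $42/a_1^2$ if $p=7$.

Proposition \ref{curv} fails when the fibers are small. We compensate by replacing $N/\rho$ in \eqref{mass} with a reference mean curvature which depends on the shape of the orbit, in the spirit of the superpotentials of \cite{DW}. Let $B$ be the positive $g_s$-symmetric endomorphism with $\sigma=g_s(B\,\cdot,B\,\cdot)$, and put $H_0=\Tr B$. The eigenvalues of $B$ are the $1/a_i$, together with $1/c$ repeated $\ell$ times. The next bound is a homogeneous instance of the estimate behind Llarull's theorem \cite{Llarull}, and here it is elementary.

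\begin{prop}\label{curv2}
Each orbit satisfies $R_\Sigma\leq H_0^2-|B|^2$.
\end{prop}

\begin{proof}
We compare \eqref{hopf} term by term with
\[
H_0^2-|B|^2=\sum_{i\neq j}\frac{1}{a_ia_j}+\frac{\ell(\ell-1)}{c^2}+\ell\sum_i\frac{2}{a_ic}.
\]
The AM--GM inequality gives $3/c^2\leq a_i^2/c^4+2/(a_ic)$. It remains to see that $R_F\leq\sum_{i\neq j}(a_ia_j)^{-1}$. For $p=7$ this is an equality. For $p=3$, the bracket in \eqref{triaxial} factors as
\[
(a_1+a_2+a_3)(a_1+a_2-a_3)(a_2+a_3-a_1)(a_3+a_1-a_2),
\]
and by Schur's inequality the product of the last three factors is at most $a_1a_2a_3$.
\end{proof}

Now define
\[
y=\frac{\theta_+\theta_-}{H_0^2},\qquad \widetilde{\mH}=\frac12\rho^{N-1}(1-y).
\]
Since $(B^2)'=-2AB^2$, we have $H_0'=-\langle A,B\rangle$. For $s>0$, identity \eqref{dQ} with $D\geq0$ and Proposition \ref{curv2} give
\[
\frac{y'}{H}\leq(1-y)\Big(1-\frac{|B|^2}{H_0^2}\Big)-y\,\Big|\frac{A}{H}-\frac{B}{H_0}\Big|^2.
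\]
As $y\geq0$ and $|B|^2=H_0^2/N+|\mathring{B}|^2$, it follows that
\begin{equation}\label{dmtilde}
\widetilde{\mH}'\geq\frac{H|\mathring{B}|^2}{H_0^2}\,\widetilde{\mH}.
\end{equation}
Since $\widetilde{\mH}(0)=\frac12\rho(0)^{N-1}>0$, the function $\widetilde{\mH}$ is positive and nondecreasing.

Next, $\det B=\rho^{-N}$, so $\rho H_0/N$ is the ratio of the arithmetic and geometric means of the eigenvalues of $B$. These eigenvalues are $r^{-1}(1+O(r^{-\tau}))$, so the ratio is $1+O(r^{-2\tau})$. Hence $\widetilde{\mH}-\mH=O(r^{N-1-2\tau})$, and $\widetilde{\mH}\to E=m$ by Propositions \ref{chart} and \ref{limit}. This proves \eqref{PI}.

If equality holds, then \eqref{dmtilde} forces $\mathring{B}=0$. All orbits are then round, and Section \ref{rigid} provides the embedding. When $k=0$ we have $z=0$, so the image is a slice of constant $t$. The converse in Section \ref{converse} holds for every $\G$. \qed

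\end{document}
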